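\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Kb}{\mathcal{K}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Seifert fibered spaces over non-orientable surfaces]{Embedding Seifert fibered spaces over non-orientable surfaces in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

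\begin{abstract}
We determine which Seifert fibered spaces with non-orientable base surface embed smoothly in $S^4$, and show that the answer is the same for integer homology $4$-spheres. The obstruction applies Donaldson's theorem to both sides of an embedding and combines the result with a genus bound for non-orientable surfaces in definite $4$-manifolds. The embeddings are built from non-orientable cobordisms between the cores of lens spaces and from $2$-twist spun Montesinos knots.
\end{abstract}

\maketitle

\section{Introduction}

Problem~3.20 on Kirby's list \cite{Kirby} asks which closed $3$-manifolds embed in $S^4$.\footnote{All manifolds and embeddings are smooth. Seifert fibered spaces are closed and oriented, since a closed hypersurface in $S^4$ is orientable. Homology has integer coefficients unless others are shown.} Much of the work on this problem concerns Seifert fibered spaces \cite{CH,Donald,IM,Hillman,AMP}. In this paper we solve it for all Seifert fibered spaces whose base surface is non-orientable. Such a space can be written as
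\[
Y=N_c\left(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k}\right),
\]
where $N_c=\#^c\RP^2$ with $c\geq 1$, $e\in\Z$, and $p_i>q_i>0$ are coprime. Its generalized Euler invariant is $\varepsilon(Y)=e-\sum q_i/p_i$. Our conventions are given in Section~\ref{sec:prelim}. For a fraction $p/q$ we always write $q'$ for the inverse of $q$ modulo $p$, with $0<q'<p$.

Donald \cite[Theorem~1.2]{Donald} proved that if $Y$ embeds in $S^4$, then its fractions can be grouped into pairs of the form $\{\frac pq,\frac p{p-q}\}$ or $\{\frac pq,\frac p{p-q'}\}$. Pairs of the first form are called \emph{complementary}. He also proved that the fractions with even numerator all lie in a single set $\{\frac pq,\frac p{p-q},\frac p{q'},\frac p{p-q'}\}$. These conditions do not involve $c$ or $e$. Crisp and Hillman \cite{CH} showed that only finitely many $e$ can occur for a given base and given fractions, and they found these values when the pairs are complementary and every $p_i$ is odd. This left the problem open for spaces with pairs of the second form, and for spaces with fibers of even multiplicity.

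To state the answer we attach two integers to a pair. Given $p/q$, start with the interval $[\frac01,\frac11]$, divide it at the mediant of its endpoints, keep the part containing $q/p$, and repeat until the mediant is $q/p$. Let
\[
u_1=\tfrac12,\ u_2,\ \dots,\ u_m=\tfrac qp
\]
be the successive mediants and let $[t_-,t_+]$ be the last interval to be divided. A reduced fraction has \emph{colour} $0$, $1$ or $\infty$ according as its numerator and denominator agree modulo $2$ with those of $\frac01$, $\frac11$ or $\frac10$. Let $\nu_\kappa(p/q)$ be the number of $u_i$ of colour $\kappa$.

\begin{defn}\label{def:weights}
A \emph{weighted pair} is one of the following pairs of fractions, together with the indicated \emph{weight} $(\nu,\eta)$.
\begin{enumerate}[(A)]
\item $\{\frac pq,\frac p{p-q}\}$ with weight $(0,1)$.
\item $\{\frac pq,\frac p{p-q'}\}$ with weight $(\nu_\kappa(p/q),\eta_\kappa)$. Here $\kappa\in\{0,1\}$ is any colour different from that of $q/p$, and $\eta_\kappa$ is the number of elements of colour $\kappa$ in the list $\frac11,t_-$.
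\item $\{\frac pq,\frac p{p-q}\}$, where $p$ is even, with weight $(\nu_\infty(p/q)-1,1)$.
\end{enumerate}
A \emph{matching} for $Y$ is a partition of its $k$ fractions into weighted pairs. If the weights sum to $(\nu,\eta)$, the matching is \emph{$d$-balanced} when
\[
|e-\eta|\leq 2(d-\nu)\qquad\text{and}\qquad e-\eta\equiv 2(d-\nu)\pmod 4 .
\]
\end{defn}

\begin{restatable}{thm}{thmOdd}\label{thm:odd}
Let $Y=N_c(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$, where $c\geq1$ and every $p_i$ is odd. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ embeds in $S^4$;
\item $Y$ embeds in an integer homology $4$-sphere;
\item $Y$ has a $c$-balanced matching.
\end{enumerate}
\end{restatable}

\begin{exam}
For $l\geq1$ the only matching for $N_c(e;\frac{4l+1}{2},\frac{4l+1}{2l})$ is of kind (B) and has weight $(l,2)$. This space therefore embeds in $S^4$ if and only if $|e-2|\leq 2(c-l)$ and $e-2\equiv2(c-l)\pmod4$. In particular $N_1(2;\frac52,\frac52)$ embeds, although its fractions are not complementary. For $c<l$ no value of $e$ gives an embedding, although Donald's conditions hold.
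\end{exam}

\subsection{Fibers of even multiplicity}
The answer changes considerably when some $p_i$ is even. Following Issa and McCoy \cite{IM}, an \emph{expansion} of $Y$ is a space
\[
N_c\left(e+1;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k},\frac{p_j}{q_j},\frac{p_j}{p_j-q_j}\right),\qquad 1\leq j\leq k .
\]

\begin{restatable}{thm}{thmEven}\label{thm:even}
Let $Y=N_c(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$, where $c\geq1$ and some $p_i$ is even. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $Y$ embeds in $S^4$;
\item $Y$ embeds in an integer homology $4$-sphere;
\item one of the following holds.
\begin{enumerate}[(a)]
\item $c$ is odd, and $Y$ is obtained by a possibly empty sequence of expansions from a space which has exactly two fibers of even multiplicity and a $1$-balanced matching.
\item $c$ is even, $\varepsilon(Y)=0$, and the fractions can be grouped into complementary pairs. Moreover, either the pairs with even numerator are all equal, or they take exactly two values $\{\frac pq,\frac p{p-q}\}$ and $\{\frac p{q'},\frac p{p-q'}\}$, where $\nu_0(p/q)=1$ or $\nu_1(p/q)=1$.
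\end{enumerate}
\end{enumerate}
\end{restatable}

\begin{exam}
The space $N_c(e;\frac41,\frac43)$ embeds if and only if $\varepsilon=0$, or $c$ is odd and $\varepsilon=\pm2$. By contrast, $N_c(e;\frac31,\frac32)$ embeds for all $\varepsilon\in\{-2c,-2c+4,\dots,2c\}$. In general, Theorem~\ref{thm:even} shows that a single fiber of even multiplicity forces $|\varepsilon(Y)|\leq2$, however large $c$ is.
\end{exam}

\subsection{Methods}
Our starting point is the method used by McCoy and McDonald \cite{MM} for embeddings in homology $S^1\times S^3$s, which goes back to \cite{Donald,IM}. One glues a definite plumbing to each complementary region, applies Donaldson's theorem twice, and uses the fact that the two regions detect complementary parts of the homology of $Y$. In our setting each region determines a pairing of the fractions, and complementarity links the two pairings together.

The lattices alone cannot see $c$ or $e$, because the central surface of the plumbing carries no integral homology class. It does carry a class modulo $2$. We compute this class for both orientations of $Y$ and apply a genus bound of Levine, Ruberman and Strle \cite{LRS}, sharpened to take account of the first Betti number. The resulting inequalities are exactly those of Definition~\ref{def:weights}. To realize them we use the surfaces of Bredon and Wood \cite{BW}, the twist spinning theorems of Zeeman \cite{Zeeman} and Gordon \cite{Gordon}, and the expansion and doubling constructions which appear in \cite{IM,MM}.

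\subsection{Structure}
Section~\ref{sec:prelim} fixes notation and describes the combinatorics behind the weights. Embeddings are constructed in Section~\ref{sec:constructions} and obstructed in Section~\ref{sec:obstructions}. The two theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:questions} lists some questions.

\section{Plumbings and Farey polygons}\label{sec:prelim}

\subsection{Seifert fibered spaces}
Let $p/q=[a_1,\dots,a_r]^-$ be the negative continued fraction with all $a_s\geq2$. The associated linear plumbing $P(p/q)$ has a positive definite intersection lattice $\Lambda(p/q)$ of determinant $p$. The spheres give a basis $y_1,\dots,y_r$ with $y_s\cdot y_s=a_s$, in which consecutive vectors pair to $-1$ and other pairs are orthogonal. We call such a basis a \emph{chain} for $p/q$. The lattice contains no unit vectors. The dual vector $y_1^*$ has square $q/p$ and generates $\Lambda(p/q)^*/\Lambda(p/q)\cong\Z/p$. The reversed chain is a chain for $p/q'$.

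Take the disk bundle over $N_c$ with oriented total space and Euler number $e$, and plumb it to the first sphere of each $P_i=P(p_i/q_i)$. We call the result $X$, and we call the $P_i$ its \emph{legs}. By definition $Y=N_c(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ is $\partial X$; see \cite{NR}. We use the same notation with $N_0=S^2$. A fiber sum of two such spaces is obtained by adding the values of $c$, adding the values of $e$, and combining the lists of fractions.

From now on $c\geq1$ for the space $Y$. Then
\[
H_2(X)=\Lambda=\bigoplus_i\Lambda_i,\qquad \Lambda_i=\Lambda(p_i/q_i).
\]
We write $n$ for the rank of $\Lambda$ and $x_i$ for the first vector in the chain of $\Lambda_i$. Reversing orientation gives
\[
-Y=N_c\left(k-e;\frac{p_1}{p_1-q_1},\dots,\frac{p_k}{p_k-q_k}\right).
\]
The objects associated to $-Y$ are denoted $X^\vee$, $\Lambda^\vee$, $n^\vee$, $x_i^\vee$.

Push the legs into the interior of $X$ and let $W$ be the complement of their interiors. This is the mapping cylinder of the Seifert fibration with neighbourhoods of the cone points of the base removed. The central surface meets $W$ in a surface $F_0$. It meets $P_i$ in a fiber disk of the first sphere, whose boundary we call $K_i$. The pair $(W,F_0)$ depends only on the fibration, so the same construction in $X^\vee$ gives $(-W,F_0)$. We fix orientations of the $K_i$. In both plumbings we orient the first sphere of each leg to meet the disk bounded by $K_i$ positively.

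Let $h\in H_1(Y)$ be the class of a regular fiber and let $\sigma_i$ be the class of a meridian of the first sphere of $P_i$, oriented like $K_i$. Let $T$ be the torsion subgroup of $H_1(Y)$, with linking form $\lk$, and let $\Phi$ be the subgroup generated by $h$ and the $\sigma_i$.

\begin{lem}\label{lem:homology}
With this notation:
\begin{enumerate}[(i)]
\item $b_1(Y)=c-1$, the class $h$ has order two, $p_i\sigma_i=q_ih$, and $\Phi/\langle h\rangle=\bigoplus_i(\Z/p_i)\sigma_i$;
\item $\lk(\sigma_i,\sigma_i)=-q_i/p_i$, and $\Phi=h^\perp$ has index two in $T$;
\item $H_1(W)=H_1(Y)/\langle h\rangle$, with $\sigma_i$ corresponding to $K_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H_1(Y)$ has generators $h,\sigma_1,\dots,\sigma_k,\gamma_1,\dots,\gamma_c$ and relations
\[
2h=0,\qquad p_i\sigma_i=q_ih,\qquad 2\sum\gamma_j+\sum\sigma_i=eh .
\]
The last relation imposes nothing on $\Phi$, and $H_1(Y)/\Phi=H_1(N_c)$. This gives (i) and shows that $\Phi$ has index two in $T$. The curves $h$ and $\sigma_i$ bound disks in $X$ which define the elements $0$ and $x_i^*$ of $\Lambda^*$. Hence $\lk(h,\Phi)=0$ and $\lk(\sigma_i,\sigma_i)=-x_i^*\cdot x_i^*$. As $h^\perp$ has index two, (ii) follows. Finally, passing to the mapping cylinder of the fibration kills precisely the regular fiber, which gives (iii).
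\end{proof}

\subsection{Farey polygons}
Fix $p/q$, with mediants $u_1,\dots,u_m$. Let $\Delta_0$ be the triangle with vertices $\frac10,\frac01,\frac11$. For $i\geq1$ let $\Delta_i$ be the triangle whose vertices are $u_i$ and the endpoints of the interval it divides. These triangles form the \emph{Farey polygon} of $p/q$; see Figure~\ref{fig:polygon}. The vertices other than $\frac10$ and $\frac qp$ lie on two \emph{sides},
\[
v_1=\tfrac01<v_2<\dots<v_r=t_-\qquad\text{and}\qquad w_1=\tfrac11>w_2>\dots>w_{r'}=t_+,
\]
and $r+r'=m+1$. If $a_s$ and $b_s$ are the numbers of triangles at $v_s$ and $w_s$, then it is a standard fact that
\[
\frac pq=[a_1,\dots,a_r]^-\qquad\text{and}\qquad \frac p{p-q}=[b_1,\dots,b_{r'}]^- .
\]
Every triangle contains one or two of the $v_s$, and exactly $r-1$ triangles contain two. Thus
\begin{equation}\label{eq:sum}
a_1+\dots+a_r=(r+r')+(r-1).
\end{equation}

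\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\coordinate (I) at (0,0);
\coordinate (A) at (1.5,-1);
\coordinate (B) at (4.3,-1);
\coordinate (C) at (1.3,1);
\coordinate (D) at (3.8,1);
\coordinate (E) at (5.7,0);
\draw (I)--(A)--(B)--(E)--(D)--(C)--cycle;
\draw (C)--(A)--(D)--(B);
\draw[dashed] (C)--(B);
\node[left] at (I) {$\frac10$};
\node[below] at (A) {$v_1=\frac01$};
\node[below] at (B) {$v_2=\frac13$};
\node[above] at (C) {$w_1=\frac11$};
\node[above] at (D) {$w_2=\frac12$};
\node[right] at (E) {$\frac25$};
\node at (0.9,0) {$\Delta_0$};
\node at (2.6,0.68) {$\Delta_1$};
\node at (2.8,-0.65) {$\Delta_2$};
\node at (4.65,0) {$\Delta_3$};
\end{tikzpicture}
\caption{The Farey polygon of $5/2$. The dashed diagonal joins the two vertices of colour $1$.}
\label{fig:polygon}
\end{figure}

Let $f_0,\dots,f_m$ be an orthonormal basis of $\Z^{m+1}$. To a vertex on one of the sides we associate a vector $\sum\pm f_i$, summed over the triangles $\Delta_i$ containing it, and we denote vertex and vector by the same letter.

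\begin{lem}\label{lem:model}
The signs can be chosen so that $v_1,\dots,v_r$ and $w_1,\dots,w_{r'}$ are mutually orthogonal chains for $p/q$ and $p/(p-q)$. The quotient of $\Z^{m+1}$ by their span is cyclic of order $p$, generated by $f_0$.
\end{lem}

\begin{proof}
For $m=1$ take $f_0+f_1$ and $f_0-f_1$. Adding a triangle $\Delta_{m+1}$ creates a new last vertex on one side and adds a triangle at the last vertex $y$ of the other side. Take the new vector to be $\pm(f_m-f_{m+1})$, with the sign that makes it pair to $-1$ with its predecessor, and replace $y$ by $y+(y\cdot f_m)f_{m+1}$. This gives the signs by induction. The span has determinant $p^2$, hence index $p$, and $f_0=\pm v_1^*\pm w_1^*$ has order $p$ modulo the span.
\end{proof}

We call this configuration the \emph{Farey embedding} of $p/q$. Note that $f_0$ pairs non-trivially only with $v_1$ and $w_1$, and $f_m$ only with $v_r$ and $w_{r'}$.

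Each triangle has one vertex of each colour. Fix a colour $\kappa$ and list the vertices of that colour in order of appearance:
\begin{equation}\label{eq:path}
z_0,z_1,\dots,z_{\nu_\kappa}.
\end{equation}
Here $z_0\in\Delta_0$ and $z_{\nu_\kappa}\in\Delta_m$. If $z_j=u_i$, then $z_{j-1}$ and $z_j$ are opposite corners of the quadrilateral $\Delta_{i-1}\cup\Delta_i$. Viewed as slopes on a torus, they therefore have intersection number two. Consecutive mediants have different colours, so no two of these quadrilaterals share a triangle. Let $Q_\kappa$ be the set of the $2\nu_\kappa$ triangles they contain.

Given a set $S$ of triangles, call a vertex on one of the sides \emph{odd for $S$} if it lies in an odd number of triangles of $S$.

\begin{lem}\label{lem:parity}
Let $S$ be a set of triangles.
\begin{enumerate}[(i)]
\item If the odd vertices for $S$ are exactly $v_1$ and $w_1$, then either $|S|=1$, or $p$ is even and $|S|=2\nu_\infty-1$.
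\item If the odd vertices for $S$ are exactly $v_1$ and $w_{r'}$, then there is a colour $\kappa\in\{0,1\}$ different from that of $q/p$ such that $|S|=2\nu_\kappa+\eta_\kappa$. The symmetric difference of $S$ and $\{\Delta_0,\Delta_m\}$ has $2\nu_\kappa+2-\eta_\kappa$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $S$ as a vector in $(\Z/2)^{m+1}$. Its odd vertices record its pairings with the two chains. By Lemma~\ref{lem:model}, there is at most one set with prescribed odd vertices if $p$ is odd, and there are at most two if $p$ is even. So it is enough to exhibit that many. Counted modulo $2$, the vertices of the triangles in $Q_\kappa$ sum to $z_0+z_{\nu_\kappa}$.

For (i), one solution is $\{\Delta_0\}$. If $p$ is even, then $Q_\infty$ runs from $\frac10$ to $\frac qp$, so it has no odd vertices. It contains $\Delta_0$, and $Q_\infty\setminus\{\Delta_0\}$ is the second solution.

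For (ii), there is one allowed colour $\kappa$ if $p$ is odd and there are two if $p$ is even. Neither $u_1$ nor $u_m$ has colour $\kappa$, so $Q_\kappa$ contains neither $\Delta_0$ nor $\Delta_m$. We have $z_0\in\{v_1,w_1\}$ and $z_{\nu_\kappa}\in\{v_r,w_{r'}\}$. Add $\Delta_0$ to $Q_\kappa$ if $z_0=w_1$, and add $\Delta_m$ if $z_{\nu_\kappa}=v_r$. The result has the required odd vertices, and exactly $\eta_\kappa$ triangles were added. The sets for $\kappa=0$ and $\kappa=1$ differ, since only the latter contains $\Delta_0$.
\end{proof}

\begin{rem}\label{rem:zero}
A weighted pair with $\nu=0$ is complementary and has $\eta=1$. This is clear for kinds (A) and (C). For kind (B), $\nu_\kappa=0$ means that $z_0$ is a vertex of $\Delta_m$. Then either $\kappa=0$ and $t_-=\frac01$, or $\kappa=1$ and $t_+=\frac11$. In both cases $q=q'\in\{1,p-1\}$ and $\eta_\kappa=1$.
\end{rem}

\section{Constructing embeddings}\label{sec:constructions}

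\subsection{Cobordisms between cores}
The first step is to realize each weighted pair by a surface. By a \emph{core} of a lens space we mean the core of a solid torus in a genus one Heegaard splitting.

\begin{lem}\label{lem:cap}
Let $\{\frac pq,\rho\}$ be a weighted pair of weight $(\nu,\eta)$. Then there are a lens space $L$ with $|H_1(L)|=p$ and a cobordism $F\subset L\times[0,1]$ between two cores such that:
\begin{enumerate}[(i)]
\item $F$ is $N_\nu$ with two disks removed, and the height function on $F$ has $\nu$ saddles and no other critical points;
\item the exterior of $F$ has boundary $-N_\nu(\eta;\frac pq,\rho)$, and the meridians of $F$ are regular fibers.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=V_0\cup(T^2\times I)\cup V_1$, where the slopes $\frac10$ and $\frac qp$ bound disks in the solid tori $V_0$ and $V_1$. Let $K$ and $K'$ be their cores. The plumbings $P=P(p/q)$ and $P'=P(p/(p-q))$ have boundaries $L$ and $-L$. They carry torus actions in which the sphere corresponding to a vertex of the Farey polygon is fixed by the circle of that slope \cite{OR}. Fiber disks of the spheres $v_1$ and $w_1$ bound $K$, and induce on it the framings of slope $\frac01$ and $\frac11$. Fiber disks of $v_r$ and $w_{r'}$ bound $K'$, and induce the framings $t_-$ and $t_+$.

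The closed manifold $Z=P\cup(L\times[0,1])\cup P'$ is positive definite. The two disks bounded by $K$ form a sphere in $Z$ with $K\times[0,1]$. Its self-intersection is $\pm1$, since the two framings differ by one, and so it is $+1$. The same holds for $K'$.

We now choose a surface $\Sigma\subset L$ with two boundary components. For kind (A), let $\Sigma$ be an annulus joining two copies of $K$ with framing $\frac11$.

For the other kinds, recall from \cite{BW} that two slopes with intersection number two cobound a twice punctured $\RP^2$ in $T^2\times I$. For kind (B), stack such surfaces along the sequence \eqref{eq:path}, and join $z_0$ to $K$ and $z_{\nu_\kappa}$ to $K'$ by annuli. The induced framings on $K$ and $K'$ are $z_0$ and $z_{\nu_\kappa}$.

For kind (C), stack them along the sequence $z_1=\frac12,\dots,z_{\nu_\infty}=\frac qp$ of colour $\infty$, and cap off the last curve with a disk in $V_1$. The exterior in $V_0$ of two parallel copies of $K$ of slope $\frac01$ is a pair of pants times a circle. Take the oriented double curve sum of a horizontal pair of pants with two disjoint vertical annuli, one from each inner torus to $\partial V_0$. This is a pair of pants with slope $\frac12$ on $\partial V_0$ and slope $\frac11$ on each inner torus. Attaching it gives a surface whose boundary is two copies of $K$, each with framing $\frac11$.

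In every case $\Sigma$ is $N_\nu$ with two disks removed. Let $F$ be the graph of a Morse function $\Sigma\to[0,1]$ with only saddles, which is $0$ on a boundary component $K$ and $1$ on the other boundary component. This gives (i). The normal line of $\Sigma$ in $L$ splits off the normal bundle of $F$ with trivial complement. Hence $F$ has normal Euler number zero relative to the framings induced by $\Sigma$.

Close up $F$ in $Z$, using the disk of $v_1$ at the bottom. At the top use the disk of $w_1$ for kinds (A) and (C), and the disk of $w_{r'}$ for kind (B). An end contributes nothing to the Euler number if the framings of $\Sigma$ and of the disk agree. Otherwise it contributes the self-intersection of one of the two spheres above, which is $1$. The total is $\eta$ in each case. So $P$, $P'$ and a neighbourhood of the closed surface form the plumbing bounded by $N_\nu(\eta;\frac pq,\rho)$. Its complement in $Z$ is the exterior of $F$, which proves (ii).
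\end{proof}

\begin{prop}\label{prop:odd}
If every $p_i$ is odd and $Y$ has a $c$-balanced matching, then $Y$ embeds in $S^4$.
\end{prop}

\begin{proof}
For each pair in the matching take the surface $F\subset L\times[0,1]$ of Lemma~\ref{lem:cap}. Remove a neighbourhood of an arc in $F$ joining its two ends. This does not change the exterior of $F$. The arc is isotopic to a vertical one, so the ambient manifold becomes $L^\circ\times[0,1]$, where $L^\circ$ is the punctured lens space. Since $p$ is odd, $L^\circ$ embeds in $S^4$ \cite{Zeeman}, and hence so does $L^\circ\times[0,1]$.

Let $(\nu,\eta)$ be the total weight. The two standard M\"obius bands in $B^4$ have exteriors with boundary $N_1(2)$ and $N_1(-2)$. Since the matching is $c$-balanced, $e-\eta$ is a sum of $c-\nu$ terms $\pm2$. Form the boundary connected sum of the above pairs and the corresponding $c-\nu$ M\"obius bands. The ambient manifold embeds in $S^4$. The boundary of the exterior of the surface is the fiber sum of the boundaries of the individual exteriors, which is $-Y$.
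\end{proof}

\subsection{Expansion and doubling}
The following operations are known; see \cite{CH}, \cite[Lemma~1.6]{IM} and \cite{MM}.

\begin{lem}\label{lem:moves}
If $Y=N_c(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$ embeds in $S^4$, then so do:
\begin{enumerate}[(i)]
\item $N_{c+2}(e;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k})$;
\item every expansion of $Y$;
\item for every $I\subseteq\{1,\dots,k\}$, the space over $N_2$ with $\varepsilon=0$ whose fractions are $\frac{p_i}{q_i}$ and $\frac{p_i}{p_i-q_i}$ for $i\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
A neighbourhood $Y\times[0,1]$ is Seifert fibered over $N_c\times[0,1]$, with $k$ singular arcs. Each space listed is the preimage of a surface in this base. For (i), add a trivial orientable handle to $N_c\times\{\frac12\}$. For (ii), tube $N_c\times\{\frac12\}$ to a small sphere centred on a singular arc. For (iii), take the boundary of $B\times[\frac14,\frac34]$, where $B\subset N_c$ is a M\"obius band containing exactly the cone points indexed by $I$.
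\end{proof}

\subsection{Twist spinning}
A punctured lens space of even order does not embed in $S^4$, so even multiplicities need a different construction. We will use the following operation. Let $\alpha$ be a two-sided curve on a surface $G$ in an oriented $4$-manifold. A non-vanishing vector field along $\alpha$ normal to $G$ identifies a neighbourhood of $\alpha$ with $(S^1\times D^3,S^1\times D^1)$. \emph{Pair surgery} on $\alpha$ replaces this neighbourhood by $(D^2\times S^2,D^2\times S^0)$. It preserves the normal Euler number of the surface.

Pair surgery has a second description. Let $\alpha'$ be the push-off of $\alpha$ along the vector field, and perform surgery on $\alpha'$ with the induced framing. Then $\alpha$ bounds a disk, made of the annulus between $\alpha$ and $\alpha'$ and a surgery disk. Compressing $G$ along this disk gives a pair diffeomorphic to the result of pair surgery, as one sees in the neighbourhood $S^1\times D^3$.

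For a manifold $A$ with an involution $\iota$, we write
\[
A_\iota=A\times[-1,1]/(x,1)\sim(\iota x,-1)
\]
for the mapping torus.

\begin{prop}\label{prop:even}
Let $Y$ be a Seifert fibered space over $N_1$ with exactly two fibers of even multiplicity. If $Y$ has a $1$-balanced matching, then $Y$ embeds in $S^4$.
\end{prop}

\begin{proof}
Let $(\nu,\eta)$ be the total weight. If $\nu=1$, then $e=\eta$ and exactly one pair has non-zero first weight. Let $F\subset L\times I$ be the surface that Lemma~\ref{lem:cap} associates to this pair. If $\nu=0$, then $e-\eta=\pm2$. In that case let $L=S^3$, and let $F$ be the trace of a half-twisted band move on the unknot, chosen so that its exterior has boundary $-N_1(e-\eta)$.

In either case $F$ is non-orientable and is the trace of a single band $b$ attached to a core $K$ of $L$. Let $U$ be its exterior and put $p=|H_1(L)|$. By Remark~\ref{rem:zero}, after renumbering,
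\begin{equation}\label{eq:fibersum}
\begin{gathered}
\text{$-Y$ is the fiber sum of $\partial U$ and the spaces}\\
S^2\left(1;\tfrac{p_j}{q_j},\tfrac{p_j}{p_j-q_j}\right),\qquad j=1,\dots,l .
\end{gathered}
\end{equation}
Exactly one of $p,p_1,\dots,p_l$ is even.

\emph{Step 1: $U$ lies in the exterior of a Klein bottle.}
Let $\iota$ be the involution of $L$ which acts by $-1$ on the Heegaard torus. It preserves $K$ and reverses its orientation, so $K_\iota\subset L_\iota$ is a Klein bottle. Place $F$ in $L\times[-1,0]$, starting at $K\times\{-1\}$. Let $G\subset L_\iota$ be the union of $F$ and its reflection in $L\times\{0\}$. Then $G$ is obtained from $K_\iota$ by tubing along the $1$-handle $H=b\times[-\frac12,\frac12]$.

Choose a simple closed curve $\alpha\subset G$ which runs once over the tube and once around the circle direction of $L_\iota$. A curve which runs once over the tube and stays in $L\times(-1,1)$ is one-sided, because $F$ is non-orientable. A curve in $K_\iota$ which runs once around the circle direction is also one-sided. Hence $\alpha$ is two-sided. Choose a normal field along $\alpha$ which points directly out of $H$ along the tube. Let $(X_1,\Kb)$ be the result of pair surgery on $\alpha$, performed inside a tubular neighbourhood of $G$, and let $E$ be the exterior of $\Kb$. Then $U\subset E$. Moreover $\partial U\cap\partial E$ contains a solid torus fibered by meridians of $\Kb$.

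\emph{Step 2: identifying $E$.}
Use the second description of pair surgery. The thickened compressing disk is a $2$-handle which runs once over $H$. Its union with $H$ is a $3$-ball that meets $K_\iota$ in a disk $\delta$ of its boundary, and $\Kb$ is obtained from $K_\iota$ by replacing $\delta$ with the rest of that boundary. So $\Kb$ is isotopic to $K_\iota$ in the manifold obtained from $L_\iota$ by surgery on $\alpha'$.

Let $V$ be the exterior of $K$ in $L$, which is a solid torus. It follows that $E$ is obtained from $V_\iota$ by surgery on $\alpha'$, and that the meridians of $\Kb$ correspond to the meridians of $K$. The group $\pi_1(V_\iota)$ is $\langle x,t\mid txt^{-1}=x^{-1}\rangle$, and $\alpha'$ represents some $x^jt$. This element is conjugate to $t$ or $xt$. These two classes are represented by the circles $\{z\}_\iota$, where $z$ is one of the two fixed points of $\iota$ on the core of $V$. Homotopic circles in a $4$-manifold are isotopic, so $E$ is obtained from $V_\iota$ by surgery on such a circle $\{z\}_\iota$, with some framing.

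\emph{Step 3: completing $E$ to $S^4$.}
Let $D$ be a Seifert fibered space over a disk with singular fibers $\frac{p_1}{q_1},\dots,\frac{p_l}{q_l}$. It has an involution $\iota$ which reverses the fibers, covers a reflection fixing the cone points, and acts by $-1$ on $\partial D$. Glue $D$ to $V$ equivariantly, so that the fibers of $D$ match the meridians of $K$. The result is a Seifert fibered space $A$ over $S^2$ with multiplicities $p,p_1,\dots,p_l$. Exactly one of these is even, so $H_1(A)$ has odd order. Thus $\iota$ exhibits $A$ as the double cover of $S^3$ branched over a Montesinos knot $J$ \cite{Montesinos}.

The closed manifold $E\cup D_\iota$ is obtained from $A_\iota$ by surgery on $\{z\}_\iota$. By Zeeman \cite{Zeeman}, the exterior of $\{z\}_\iota$ in $A_\iota$ is the exterior of the $2$-twist spin of $J$. So $E\cup D_\iota$ is either $S^4$ or the Gluck twist of $S^4$ along this $2$-knot. Gordon \cite{Gordon} proved that the Gluck twist along a twist spun knot is diffeomorphic to $S^4$. Hence $E\cup D_\iota\cong S^4$.

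\emph{Step 4: finding $Y$.}
The manifold $D_\iota$ is Seifert fibered over a solid Klein bottle, with one singular circle for each $j=1,\dots,l$. On $\partial D_\iota=\partial E$ the fibers are the meridians of $\Kb$. Choose disjoint $3$-balls $B_1,\dots,B_l$ in the base as follows. The ball $B_j$ meets the boundary of the base in a disk lying under the solid torus of Step~1, and it meets the singular set in one unknotted arc of the $j$th circle. The preimage of $B_j$ has boundary $S^2(1;\frac{p_j}{q_j},\frac{p_j}{p_j-q_j})$, and meets $U$ in a neighbourhood of a regular fiber. By \eqref{eq:fibersum}, the union of $U$ with these preimages is a submanifold of $S^4$ with boundary $-Y$.
\end{proof}

\section{Obstructing embeddings}\label{sec:obstructions}

Throughout this section $Y$ is embedded in an integer homology $4$-sphere. Let $U_1$ and $U_2$ be the complementary regions, each oriented so that its boundary is $-Y$.

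\subsection{Homological properties}
The Mayer--Vietoris sequence and Alexander duality give
\[
H_1(Y)\cong H_1(U_1)\oplus H_1(U_2),\qquad b_2(U_j)=b_1(U_{3-j}),\qquad b_3(U_j)=0 .
\]
In particular
\begin{equation}\label{eq:betti}
b_1(U_1)+b_1(U_2)=c-1 .
\end{equation}
Let $T_j$ be the torsion subgroup of the kernel of $H_1(Y)\to H_1(U_j)$. Then $T=T_1\oplus T_2$, and the linking form vanishes on each $T_j$ \cite{KK}.

Fix $j$, write $U=U_j$, and define
\[
Z=X\cup U,\qquad Z^\vee=X^\vee\cup-U,\qquad Z_0=W\cup U .
\]
Both closed manifolds are obtained from $\pm Z_0$ by attaching their legs. Put
\[
M_j=\Big\{z\in\Z^k \;\Big|\; \sum z_i[K_i]=0\text{ in }H_1(Z_0)\Big\}.
\]
By Lemma~\ref{lem:homology}(iii) we have $H_1(Z_0)=H_1(U)/\langle h\rangle$. Therefore
\begin{equation}\label{eq:M}
z\in M_j\iff\sum z_i\sigma_i\in T_j+\langle h\rangle .
\end{equation}

\begin{lem}\label{lem:Z}
The following statements hold for $Z$, and likewise for $Z^\vee$ with the same group $M_j$.
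\begin{enumerate}[(i)]
\item $Z$ is positive definite, and $H_2(Z)/\mathrm{torsion}$ is the standard lattice $\Z^n$. Inside $\Lambda^*$ it equals $\Lambda+\{\sum z_ix_i^*\mid z\in M_j\}$.
\item Each $\Lambda_i$ is primitive in $\Z^n$.
\item If $h\notin T_j$, then $H_1(Z)$ is free of rank $b_1(U)$ and is generated by curves on the central surface.
\end{enumerate}
\end{lem}

\begin{proof}
The map $H_1(Y;\Q)\to H_1(X;\Q)$ is an isomorphism, so $b_1(Z)=b_1(U)$. We have $\chi(X)=2-c+n$ and $\chi(U)=c-2b_1(U)$, which gives $b_2(Z)=n$. Since $H_2(Z)$ contains $\Lambda$, the manifold $Z$ is positive definite, and its form is diagonalizable by Donaldson's theorem \cite{Donaldson}. In the exact sequence
\[
H_2(Z)\to H_2(Z,Z_0)\cong\Lambda^*\to H_1(Z_0),
\]
the vector $x_i^*$ maps to $[K_i]$. This proves (i).

For (ii), suppose that $a x_i^*\in\Z^n$ for an integer $a$. We must show that $p_i$ divides $a$. Write $\sigma_i=\beta+\beta'$ with $\beta\in T_j$ and $\beta'\in T_{3-j}$. By \eqref{eq:M} we have $2a\sigma_i\in T_j$, so $2a\beta'=0$. Hence
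\[
a\lk(\sigma_i,\sigma_i)=2a\lk(\beta,\beta')=0\in\Q/\Z ,
\]
and $p_i$ divides $a$ by Lemma~\ref{lem:homology}(ii).

For (iii), note that $H_1(Z)$ is the quotient of $H_1(U)$ by the image of $\Phi$. Since $T_j=T_j^\perp$ does not contain $h$, some element of $T_j$ lies outside $h^\perp=\Phi$. Thus $T=\Phi+T_j$, and $\Phi$ maps onto the torsion subgroup of $H_1(U)$. This shows that $H_1(Z)$ is free. It is a quotient of $H_1(Y)/\Phi=H_1(N_c)$.
\end{proof}

\subsection{The lattice embeddings}
We next determine the embedding $\Lambda\subset\Z^n$. Closely related statements appear in the work of Lisca \cite{Lisca} and Donald \cite{Donald}. We need the precise form below, and primitivity allows a direct proof by counting.

\begin{lem}\label{lem:lattice}
The legs can be partitioned into pairs, and $\Z^n$ can be split as an orthogonal sum with one summand for each pair, so that the following holds. Each summand is isometric to a Farey embedding. Up to sign, the isometry takes the chain of one leg to $v_1,\dots,v_r$, and the chain of the other leg to $w_1,\dots,w_{r'}$ or to $w_{r'},\dots,w_1$.
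\end{lem}

\begin{proof}
Call the elements of an orthonormal basis of $\Z^n$ \emph{coordinates}. A coordinate \emph{meets} a vector if it pairs non-trivially with it, and it meets a leg if it meets a vector in the chain of that leg.

\emph{Step 1: each leg is embedded as a tree.}
A coordinate meeting only the $i$th leg would lie in $\Lambda_i\otimes\Q$, and hence in $\Lambda_i$ by primitivity. This is impossible, so every coordinate meets at least two legs.

Let $\Gamma_i$ be the bipartite graph joining the vectors in the $i$th chain to the coordinates that meet them. Let $r_i$ and $r_i'$ be the ranks of $\Lambda_i$ and $\Lambda_i^\vee$, and let $s_i$ be the number of coordinates meeting the leg. The graph $\Gamma_i$ is connected and has $r_i+s_i$ vertices. By \eqref{eq:sum} it has at most $2r_i+r_i'-1$ edges. Hence $s_i\leq r_i+r_i'$, and summing over $i$ gives $2n\leq n+n^\vee$. The same argument for $Z^\vee$ gives $2n^\vee\leq n+n^\vee$.

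So equality holds throughout. Every coordinate meets exactly two legs, every $\Gamma_i$ is a tree, and all non-zero entries are $\pm1$. It follows that consecutive vectors of a chain share exactly one coordinate, and that other vectors of that chain share none.

\emph{Step 2: the legs pair up.}
For $i\neq i'$ let $E_{ii'}=E_{i'i}$ be the span of the coordinates meeting the legs $i$ and $i'$, and let $\pi_{ii'}$ be the projection onto it. The lattices $\pi_{ii'}\Lambda_i$ and $\pi_{ii'}\Lambda_{i'}$ are orthogonal, so
\[
n=\sum_{i<i'}\rk E_{ii'}\geq\sum_i\sum_{i'\neq i}\rk\pi_{ii'}\Lambda_i\geq\sum_i\rk\Lambda_i=n .
\]
Thus $\Lambda_i$ has finite index in $\bigoplus_{i'}\pi_{ii'}\Lambda_i$, and the two are equal by primitivity.

Let $y_1,\dots,y_r$ be the $i$th chain. Suppose that $\pi_{ii'}y_s$ is non-zero, and expand it in the chain. If the first vector occurring in the expansion were $y_t$ with $t<s$, then a coordinate of $y_t$ not shared with $y_{t+1}$ would meet $\pi_{ii'}y_s$ but not $y_s$. This is impossible. Similarly no $y_t$ with $t>s$ occurs, so $\pi_{ii'}y_s=y_s$. Consecutive vectors share a coordinate, so the whole chain lies in one $E_{ii'}$. Therefore the legs are paired, and each non-zero $E=E_{ii'}$ contains $\Lambda_i\oplus\Lambda_{i'}$ with finite index.

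\emph{Step 3: identifying a summand.}
Let $y_1,\dots,y_r$ and $y'_1,\dots,y'_{r'}$ be the two chains in $E$. Each of the $r+r'$ coordinates of $E$ meets one or two vectors of each chain. Call a coordinate \emph{terminal} if it meets just one vector of each, and let $\delta$ be the number of coordinates which meet two vectors of each. Exactly $r-1$ coordinates meet two of the $y_s$, and exactly $r'-1$ meet two of the $y'_t$. So there are $2+\delta$ terminal coordinates. The number of triples $(f,y_s,y'_t)$ in which the coordinate $f$ meets both vectors is
\[
(2+\delta)+2(r+r'-2-2\delta)+4\delta=2(r+r'-1)+\delta .
\]
Now form the bipartite graph which joins $y_s$ to $y'_t$ when they share a coordinate. It is connected and contains $\delta$ independent $4$-cycles, so it has at least $r+r'-1+\delta$ edges. Orthogonal vectors cannot share exactly one coordinate, so each edge accounts for at least two triples. Hence $\delta=0$, and there are exactly two terminal coordinates.

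We claim that each end vector of either chain meets a terminal coordinate. Consider $y_1$, say. The coordinates meeting $y_1$, together with the $y'_t$ which they meet, span a forest in $\Gamma_{i'}$. Each of these $y'_t$ has degree at least two in the forest, by orthogonality. So the forest has at least two leaves, and these are coordinates. At most one of them meets $y_2$, and any other is terminal. This proves the claim.

It follows that the two terminal coordinates meet only end vectors. Let $f$ be one which meets $y_1$. After possibly reversing the second chain, $f$ also meets $y'_1$, so
\[
f=\pm y_1^*\pm (y'_1)^* .
\]
If the first chain is for $p/q$, then $(y'_1)^*$ has square $1-q/p$, so the second is a chain for $p/(p-q)$. The two chains span a sublattice of index $p$ in $E$, and $f$ has order $p$ modulo this sublattice. Thus $E$ is generated by the chains and $f$. By Lemma~\ref{lem:model}, the Farey embedding of $p/q$ has the same description with $f_0$ in place of $f$. This gives the required isometry.
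\end{proof}

We write $\M_j$ for the partition into pairs obtained from $U_j$. A pair has the form $\{\frac pq,\frac p{p-q}\}$ if its second chain is $w_1,\dots,w_{r'}$, and the form $\{\frac pq,\frac p{p-q'}\}$ if it is $w_{r'},\dots,w_1$. The next lemma compares the two sides.

\begin{lem}\label{lem:twosides}
Suppose that some $p_i$ is even. Then:
\begin{enumerate}[(i)]
\item $h$ lies in neither $T_1$ nor $T_2$;
\item the pairs of $\M_1$ and $\M_2$ join the fibers of even multiplicity into a single cycle.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline M_j=\Z^n/\Lambda$ be the image of $M_j$ in $\bigoplus\Z/p_i=\Phi/\langle h\rangle$. By Lemmas~\ref{lem:model} and~\ref{lem:lattice}, it is a direct sum over the pairs of $\M_j$. Each summand is the graph of an isomorphism between the two corresponding cyclic groups. So the elements of order at most two in $\overline M_j$ are the classes of
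\[
\tau_I=\sum_{i\in I}\frac{p_i}{2}\,\sigma_i ,
\]
where $I$ is a union of pairs of $\M_j$ with even multiplicity.

If $p_i$ is even, then $h=p_i\sigma_i$, so $h\in2T$. Suppose that $h\in T_j$. Since $T_j$ is a direct summand, $h=2\beta$ for some $\beta\in T_j$. Then $\beta\in h^\perp=\Phi$, and by \eqref{eq:M} the class of $\beta$ is an element of $\overline M_j$ of order at most two. Hence $2\beta=2\tau_I=|I|h=0$ for some $I$ as above. This contradiction proves (i).

An element of $\overline M_1\cap\overline M_2$ is represented by some $\beta_1\in T_1$ and some $\beta_2\in T_2$ with $\beta_1-\beta_2\in\langle h\rangle$. So $\beta_1$ is either zero or the component of $h$ in $T_1$, and $|\overline M_1\cap\overline M_2|\leq2$. The two pairings divide the fibers of even multiplicity into cycles, and each cycle $I$ gives a different non-zero element $\tau_I$ of the intersection. This proves (ii).
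\end{proof}

\subsection{A genus bound}
Let $F$ be a closed surface in a closed positive definite $4$-manifold $Z$ with $H_1(Z)$ torsion-free. Define $\ell(F)$ to be the least square of an integral class which reduces to $[F]\in H_2(Z;\Z/2)$. This is the number of odd coordinates of any such class in an orthonormal basis. We use the following theorem of Levine, Ruberman and Strle.

\begin{thm}[{\cite[Section~10]{LRS}}]\label{thm:LRS}
Let $Z$ be a closed positive definite $4$-manifold with $H_1(Z)=0$. Let $F\subset Z$ be an embedded copy of $N_c$, $c\geq1$, with normal Euler number $e$. Then $e\geq\ell(F)-2c$ and $e\equiv\ell(F)-2c\pmod4$.
\end{thm}

The bound improves when the surface carries non-trivial first homology.

\begin{prop}\label{prop:bound}
Let $Z$ be a closed positive definite $4$-manifold with $H_1(Z)\cong\Z^a$. Let $F\subset Z$ be an embedded copy of $N_c$, $c\geq1$, with normal Euler number $e$, and suppose that $H_1(F)\to H_1(Z)$ is surjective. Then
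\[
e\geq\ell(F)-2(c-2a)\qquad\text{and}\qquad e\equiv\ell(F)-2c\pmod4 .
\]
\end{prop}

\begin{proof}
Summing $F$ with a standard $\RP^2$ of Euler number $-2$ replaces $(c,e)$ by $(c+1,e-2)$ and does not affect the statement. So we may assume that $c=2g+1$. Write $F$ as the sum of an orientable surface of genus $g$ with $\RP^2$, so that $H_1(F)=A\oplus\Z/2$ with $A=\Z^{2g}$. Let $\phi=(\phi_1,\dots,\phi_a)\colon A\to\Z^a$ be the surjection induced by inclusion.

A product of two classes in $H^1(Z)$ has square zero. It therefore vanishes, because $Z$ is definite and $H^2(Z)$ is torsion-free. Hence the Poincar\'e duals in $F$ of the mod $2$ reductions of the $\phi_i$ span an isotropic subspace of $A/2A$ of dimension $a$. So $A/2A$ has a symplectic basis $\bar\alpha_1,\bar\beta_1,\dots,\bar\alpha_g,\bar\beta_g$ such that $\phi$ takes $\bar\alpha_1,\dots,\bar\alpha_a$ to the standard basis of $(\Z/2)^a$ and kills the other basis vectors. Lift $\bar\alpha_1,\dots,\bar\alpha_a$ to classes $\alpha_i\in A$ which map to the standard basis of $\Z^a$, and lift the other vectors to a basis of $\ker\phi$. Together these form a basis of $A$ which is symplectic modulo $2$.

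Every automorphism of $H_1(F)$ which preserves the mod $2$ intersection form is induced by a diffeomorphism \cite{GP}. Thus $\alpha_1,\dots,\alpha_a$ are represented by disjoint two-sided curves whose union does not separate $F$. Pair surgery on these curves gives a surface $F'\cong N_{c-2a}$ with Euler number $e$ in a manifold $Z'$ with $H_1(Z')=0$. Since the curves form a basis of $H_1(Z)$, the second homology of their exterior maps isomorphically to both $H_2(Z)$ and $H_2(Z')$. This identification preserves the intersection form and the mod $2$ intersection numbers with the surface. So $Z'$ is positive definite and $\ell(F')=\ell(F)$. Now apply Theorem~\ref{thm:LRS}.
\end{proof}

\subsection{Balancing the matching}
We can now apply the bound to the central surfaces of $Z$ and $Z^\vee$.

\begin{prop}\label{prop:balanced}
If $h\notin T_j$, then the pairs of $\M_j$ can be given weights which make $\M_j$ a $d_j$-balanced matching, where $d_j=c-2b_1(U_j)$.
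\end{prop}

\begin{proof}
Let $F\subset Z$ and $F^\vee\subset Z^\vee$ be the central surfaces. Their Euler numbers are $e$ and $k-e$. By Lemma~\ref{lem:Z}, Proposition~\ref{prop:bound} applies to both with $a=b_1(U_j)$. It remains to compute $\ell(F)$ and $\ell(F^\vee)$.

We first find compatible integral lifts of their classes. Orienting the triangles in a triangulation of $F_0$ gives an integral $2$-chain $C$ with $\partial C=\sum K_i+2\gamma$ for some cycle $\gamma$. The group $H_1(Z)=H_1(Z_0)/\langle K_1,\dots,K_k\rangle$ is torsion-free. So there is a chain $C'$ in $Z_0$ such that $\gamma-\partial C'$ is an integer combination of the $K_i$. Then $C-2C'$ is congruent to $F_0$ modulo $2$, and its boundary is $\sum z_iK_i$ with every $z_i$ odd. Cap this chain off with fiber disks in the legs of $Z$, or in the legs of $Z^\vee$. Up to sign we obtain the classes
\[
\xi=\sum z_ix_i^*\qquad\text{and}\qquad\xi^\vee=\sum z_i(x_i^\vee)^* ,
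\]
which are integral lifts of $[F]$ and $[F^\vee]$.

Next we compare the two lattices. Identify each summand of $\Z^n$ with a Farey embedding, using Lemma~\ref{lem:lattice}. For the $i$th leg, let $g_i=\pm f_0$ if its chain starts at $v_1$ or $w_1$, and let $g_i=\pm f_m$ if its chain is $w_{r'},\dots,w_1$. Choose the sign so that $g_i\cdot x_i=1$. Then $g_i-x_i^*$ is, up to sign, dual to an end vector of the partner leg. Read from that end, the partner leg is a chain for $p_i/(p_i-q_i)$. Hence there is an isometry $\Lambda^\vee\to\Lambda$ whose rational extension satisfies
\[
(x_i^\vee)^*\longmapsto g_i-x_i^*\qquad\text{for all }i .
\]
By Lemma~\ref{lem:Z}(i), it maps $H_2(Z^\vee)$ into $H_2(Z)$, and it is onto because both lattices are unimodular. It takes $\xi^\vee$ to
\begin{equation}\label{eq:duallift}
\sum z_ig_i-\xi\equiv\xi+\sum g_i\pmod 2 .
\end{equation}

Now consider one summand, and let $S$ be the set of triangles $\Delta_i$ for which $\xi\cdot f_i$ is odd. The class $\xi$ pairs oddly with the first vector of each leg and trivially with all the other chain vectors. So the odd vertices for $S$ are the first vertices of the two legs.

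If these are $v_1$ and $w_1$, then Lemma~\ref{lem:parity}(i) shows that $|S|=2\nu+1$ for a weight $(\nu,1)$ of kind (A) or (C). The two vectors $g_i$ agree modulo $2$, so by \eqref{eq:duallift} the image of $\xi^\vee$ also has $2\nu+1$ odd coordinates in this summand. Otherwise Lemma~\ref{lem:parity}(ii) applies, and gives a weight $(\nu,\eta)$ of kind (B). In either case the summand contributes $2\nu+\eta$ to $\ell(F)$ and $2\nu+2-\eta$ to $\ell(F^\vee)$.

Give the pairs these weights, and let $(\nu,\eta)$ now denote their sum. There are $k/2$ pairs, so Proposition~\ref{prop:bound} gives
\[
e\geq2\nu+\eta-2d_j,\qquad k-e\geq2\nu+k-\eta-2d_j,
\]
and $e\equiv2\nu+\eta-2c\pmod4$. Since $d_j\equiv c\pmod2$, these conditions say exactly that $\M_j$ is $d_j$-balanced.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

In both theorems, (i) trivially implies (ii).

\thmOdd*

\begin{proof}
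Proposition~\ref{prop:odd} shows that (iii) implies (i). Assume (ii). Since $h\neq0$ and $T_1\cap T_2=0$, there is a $j$ with $h\notin T_j$. By Proposition~\ref{prop:balanced}, $\M_j$ is $d_j$-balanced. As $c-d_j$ is even and non-negative, $\M_j$ is also $c$-balanced.
\end{proof}

\thmEven*

\begin{proof}
Assume (ii). By Lemma~\ref{lem:twosides}(i) and Proposition~\ref{prop:balanced}, $\M_j$ is $d_j$-balanced for both values of $j$. Write $\nu(\M_j)$ for the first entry of its total weight. Then $d_j\geq\nu(\M_j)\geq0$ and $d_j\equiv c\pmod2$, while \eqref{eq:betti} gives
\[
d_1+d_2=2 .
\]
Define the \emph{type} of a fraction to be the complementary pair containing it. By Remark~\ref{rem:zero}, a weighted pair joining fractions of different types has $\nu\geq1$. By Lemma~\ref{lem:twosides}(ii), the fibers of even multiplicity form a single cycle. If they do not all have the same type, then at least two pairs in this cycle join different types.

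Suppose that $c$ is odd. Then $d_1=d_2=1$, and each matching has at most one pair with $\nu\neq0$. If $\M_1$ has such a pair with even multiplicity, select it. Otherwise select any pair of $\M_1$ with even multiplicity. We claim that every type with even numerator is represented in the selected pair. This is clear if there is only one such type. If there are more, then exactly one pair from each matching changes type. There are then exactly two types, and the selected pair contains one fraction of each.

The other pairs of $\M_1$ with even multiplicity are complementary and have weight $(0,1)$. Delete them, lowering $e$ by one for each. The remaining matching is still $1$-balanced, and by the claim $Y$ is recovered by expansions. This is (iii)(a).

Suppose that $c$ is even. After relabelling, $d_1=0$ and $d_2=2$. Then all pairs of $\M_1$ are complementary of weight $(0,1)$, and $e=k/2$. Thus $\varepsilon(Y)=0$. Suppose that more than one type with even numerator occurs. The pairs which change type all belong to $\M_2$, and $\nu(\M_2)\leq2$. So there are exactly two of them, and each is of kind (B) with $\nu=1$. Hence there are exactly two types, and they have the form given in (iii)(b).

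It remains to show that (iii) implies (i). In case (a), apply Proposition~\ref{prop:even} to the space over $N_1$ with the same central weight and fractions as the unexpanded space. Then use Lemma~\ref{lem:moves}(i) to increase the genus and Lemma~\ref{lem:moves}(ii) to perform the expansions.

In case (b), consider the list made up of all the complementary pairs of $Y$ with odd numerator and one further pair. This is $\{\frac pq,\frac p{p-q}\}$ if only one type with even numerator occurs, and $\{\frac pq,\frac p{p-q'}\}$ if two occur. By hypothesis the list has a matching with $\nu\leq1$, which is $1$-balanced for a suitable central weight. The corresponding space over $N_1$ embeds in $S^4$ by Proposition~\ref{prop:even}. Apply Lemma~\ref{lem:moves}(iii), choosing one fiber from each odd pair and one fiber of each type with even numerator. This embeds a space over $N_2$ with $\varepsilon=0$, from which $Y$ is obtained by the operations of Lemma~\ref{lem:moves}(i) and (ii).
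\end{proof}

\section{Further questions}\label{sec:questions}

Both Donaldson's theorem and Theorem~\ref{thm:LRS} require smoothness. Levine, Ruberman and Strle \cite{LRS} construct locally flat non-orientable surfaces which cannot be realized smoothly, so the topological classification may well be different.

\begin{question}
Which Seifert fibered spaces over non-orientable surfaces admit locally flat embeddings in $S^4$?
\end{question}

Our results do not cover orientable base surfaces. The closest case is $\varepsilon=0$. There the fractions must form complementary pairs \cite{Donald}, and this is sufficient when all multiplicities are odd \cite{CH} but not in general \cite{Donald}. The plumbing is then only semi-definite, and just one of the two complementary regions gives a definite closed manifold.

\begin{question}
Which Seifert fibered spaces over orientable surfaces with $\varepsilon=0$ and fibers of even multiplicity embed in $S^4$?
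\end{question}

Finally, the spaces considered here are double branched covers of the generalized Montesinos links of \cite{Montesinos}. Theorems~\ref{thm:odd} and~\ref{thm:even} therefore give necessary conditions for such a link to be a cross-section of an unknotted $2$-sphere, that is, to be weakly doubly slice in the sense of \cite{MM}.

\begin{question}
Is every space in Theorems~\ref{thm:odd} and~\ref{thm:even} which embeds in $S^4$ the double branched cover of a weakly doubly slice link?
\end{question}

\end{document}
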